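\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Qs}{\mathcal{Q}}
\newcommand{\Ws}{\mathcal{W}}

\title{Eight Fifths Is Tight for Best of Many Christofides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Seb\H{o}'s analysis of the Best of Many Christofides algorithm for $T$-tours (connected $T$-joins) cannot be improved. On $K_{3,3}$, with unit lengths and $|T|=4$, the algorithm can return exactly $8/5$ times the optimum of the linear relaxation.

Measured against a shortest $T$-tour, its ratio is at least $11/7$, again with unit lengths. This gives a negative answer to Seb\H{o}'s question (2012) whether the algorithm is a $3/2$-approximation for $T$-tours of minimum size. With general lengths, both bounds persist up to an arbitrarily small error when the relaxation has a unique optimum.

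The fractional solutions in these examples are half-integral. We prove that for every $T$ such solutions, and more generally all solutions with no cut value strictly between $3/2$ and $2$, can be rounded with the optimal factor $3/2$ if tree edges may be deleted. Whether the factor $3/2$ holds for all fractional solutions is left open.

\smallskip\noindent
{\footnotesize {\bf keywords}: traveling salesman problem, $T$-tour, Christofides' algorithm, integrality ratio, worst-case example}
\end{abstract}

\section{Introduction}

A salesman who trusts Christofides \cite{Chr} plans his trip in two steps: he buys a spanning tree, and then he pays for repairing the parities of its degrees. A more careful colleague solves the linear relaxation first, reads off several spanning trees from the solution, repairs each of them and keeps the cheapest result. How much can the careful colleague still lose?

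His method is the \emph{Best of Many Christofides} algorithm of An, Kleinberg and Shmoys \cite{AKS}. For a trip from $s$ to $t$ they proved the guarantee $(1+\sqrt5)/2$, improving on Hoogeveen's $5/3$ \cite{Hoo}. The algorithm applies equally to \emph{$T$-tours}, the connected spanning multigraphs whose set of odd degree vertices is a prescribed set $T$ \cite{SV}. For these, Cheriyan, Friggstad and Gao \cite{CFG} obtained $13/8$. Seb\H{o} \cite{Seb} then showed, for all $T$, that the output is at most $8/5$ times the optimum of the relaxation. He gave an example with ratio tending to $3/2$. He also asked whether, for unit lengths, the algorithm attains the guarantees of \cite{SV}, namely $3/2$ for $T$-tours and $7/5$ for closed tours.

\medskip
Later progress came from changing the algorithm. For $|T|=2$, Vygen \cite{Vyg} and Gottschalk and Vygen \cite{GV} chose the trees with more care, and Seb\H{o} and van Zuylen \cite{SvZ} deleted some of their edges. Very recently Li \cite{Li} proved that the integrality ratio for $|T|=2$ is exactly $3/2$. Dynamic programming had already given the approximation ratio $3/2$ \cite{Zen}, and slightly less for every fixed $|T|$ \cite{TVZ,KKO}. For arbitrary $T$, Traub \cite{Tra} reached $11/7$ by combining Best of Many Christofides with edge deletion. These results do not tell whether $8/5$ is a limit of the original algorithm or only of its analysis.

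\medskip
We show that it is a limit of the algorithm: Seb\H{o}'s bound is attained on six vertices (Theorem~\ref{thm:tight}). Two more vertices give the ratio $11/7$ against the integer optimum, with unit lengths (Theorem~\ref{thm:opt}). We also show that the relaxation is not to blame. Every half-integral solution, for every $T$, can be rounded with factor $3/2$ (Theorem~\ref{thm:round}). This last proof combines Li's way of raising small cuts with the edge deletion of \cite{SvZ,Tra}.

We do not settle the main open problem on $T$-tours, which is whether the integrality ratio is $3/2$ for all $T$. Our lower bounds concern the algorithm as stated in \cite{Seb}, with an arbitrary choice of the trees, and they need $|T|\ge4$. Section~\ref{sec:con} describes what remains.

\section{Notation, Terminology and Preliminaries}

Throughout, $G=(V,E)$ is a connected graph, $c:E\to\mathbb{Q}_+$ is a length function, and $T\subseteq V$ is a set of even size, whose elements are called \emph{terminals}. For $\emptyset\ne W\subsetneq V$, the \emph{cut} $\delta(W)$ consists of the edges leaving $W$. It is a \emph{$T$-cut} if $|W\cap T|$ is odd. For a partition $\Ws$ of $V$, $\delta(\Ws)$ consists of the edges between different classes. We write $\chi_F$ for the incidence vector of $F$, and $x(F):=\sum_{e\in F}x(e)$.

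\medskip\noindent
{\bf Tours}: For a multiset $F$ of edges, let $T_F$ be its set of odd degree vertices. A \emph{$T$-join} is a set $J\subseteq E$ with $T_J=T$. It meets every $T$-cut. The minimum length of a $T$-join is $\tau(G,T,c)$. A \emph{$T$-tour} is a multiset $H$ of edges with $T_H=T$ and $(V,H)$ connected. Multiplicities above $2$ can be reduced by $2$, and we do so tacitly. The minimum length of a $T$-tour is $\opt(G,T,c)$. Adding a $T_F\triangle T$-join to a spanning tree $F$ gives a $T$-tour.

\medskip\noindent
{\bf Linear Relaxation}: As in \cite{SV,Seb}, $P(G,T)$ is the set of $x\in[0,2]^E$ that satisfy
\begin{align}
x(C)&\ge 2 &&\text{for every cut $C$ that is not a $T$-cut,}\label{eq:cut}\\
x(\delta(\Ws))&\ge|\Ws|-1 &&\text{for every partition $\Ws$ of $V$.}\label{eq:part}
\end{align}
It contains the $T$-tours. A cut $Q$ is \emph{narrow} for $x$ if $x(Q)<2$. Thus \eqref{eq:cut} says that every narrow cut is a $T$-cut.

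A vector $x\ge0$ satisfies \eqref{eq:part} if and only if $x\ge\sum_F\lambda_F\chi_F$ for some spanning trees $F$ and coefficients $\lambda_F>0$ of sum $1$. Such a \emph{decomposition} can be found in polynomial time (see \cite[Theorem 1]{Seb}). Let $\Fs$ be the random tree with $\Pr(\Fs=F)=\lambda_F$. A spanning tree meets every cut $C$, and $E[|\Fs\cap C|]\le x(C)$. Hence, as observed in \cite{AKS},
\begin{equation}\label{eq:lonely}
\Pr(|\Fs\cap C|=1)\ \ge\ 2-x(C).
\end{equation}

\begin{theorem}[Edmonds and Johnson \cite{EJ}]\label{thm:EJ}
Let $T'\subseteq V$ have even size and let $\ell:E\to\mathbb{Q}_+$. A shortest $T'$-join can be computed in polynomial time. If $z\ge0$ and $z(C)\ge1$ for all $T'$-cuts $C$, then $\tau(G,T',\ell)\le \ell^\top z$.
\end{theorem}

\noindent
{\bf Best of Many Christofides} \cite{AKS,Seb}: Find $x^*$ minimizing $c^\top x$ on $P(G,T)$, and a decomposition of $x^*$. Add a shortest $T_F\triangle T$-join to each tree $F$ of the decomposition. Return the shortest $T$-tour obtained.

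\medskip
A choice of $x^*$ and of its decomposition is called a \emph{run}. The following guarantee holds for every run.

\begin{theorem}[Seb\H{o} \cite{Seb}]\label{thm:sebo}
$E[\tau(G,T_\Fs\triangle T,c)]\le\frac35c^\top x^*$. In particular, the output has length at most $\frac85c^\top x^*$.
\end{theorem}

\noindent{\bf The case of closed tours}

\smallskip
As a warm-up we answer the easy half of Seb\H{o}'s question, with a closed variant of his example for paths.

\begin{proposition}
For $T=\emptyset$ and unit lengths, there are runs whose ratio to $\opt$ is arbitrarily close to $3/2$.
\end{proposition}

\begin{proof}
Take two circuits $u_1\dots u_k$ and $v_1\dots v_k$ $(k\ge3)$ and add the rungs $u_iv_i$. This graph is Hamiltonian, so $\opt=2k$. Let $x$ be $1$ on the rungs and $1/2$ on the circuits. A cut meeting both circuits contains four of their edges. A cut meeting only one contains two of its edges and a rung. A cut meeting neither contains all rungs. So \eqref{eq:cut} holds.

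The rungs together with all but one edge of either circuit form a spanning tree, and $x$ dominates the average of two such trees, one for each circuit. Hence $x\in P(G,\emptyset)$. It is optimal, since \eqref{eq:cut} forces $x(E)\ge2k$. Each of the two trees has $2k-2$ vertices of odd degree, so the output has at least $(2k-1)+(k-1)$ edges.
\end{proof}

Here the repair is expensive because nearly all vertices have the wrong parity. To go beyond $3/2$ we will use a bipartite graph instead. There it is enough that one colour class has the wrong parity, and the two classes can take turns.

\section{Results}\label{sec:res}

We first state the three results. We then describe the examples and the rounding algorithm, and prove the lemmas they rest on.

\begin{theorem}\label{thm:tight}
There is an instance with six vertices, four terminals and unit lengths on which a run of Best of Many Christofides returns a $T$-tour of length exactly $\frac85c^\top x^*$.

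For every $\varepsilon>0$ there is also an instance with four terminals in which $x^*$ is unique and a run returns length at least $(\frac85-\varepsilon)c^\top x^*$.
\end{theorem}

\begin{theorem}\label{thm:opt}
There is an instance with eight vertices, six terminals and unit lengths on which a run of Best of Many Christofides returns a $T$-tour of length at least $\frac{11}{7}\opt(G,T,c)$.

For every $\varepsilon>0$ there is also an instance with six terminals in which $x^*$ is unique and a run returns length at least $(\frac{11}7-\varepsilon)\opt(G,T,c)$.
\end{theorem}

\begin{theorem}\label{thm:round}
Given $(G,T,c)$, a rational $x\in P(G,T)$ and any decomposition of $x$, one can find in polynomial time a $T$-tour $H$ with the following properties.
\begin{itemize}
\item[(i)] If no cut $C$ has $\frac32<x(C)<2$, in particular if $2x$ is integral, then $c(H)\le\frac32c^\top x$.
\item[(ii)] In all cases $c(H)\le\frac{25}{16}c^\top x$.
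\end{itemize}
The factor in (i) is best possible.
\end{theorem}

We have not tried to optimize the constant in (ii). Its purpose is the comparison $25/16<11/7$, which shows that deleting edges improves the true worst case and not merely the proven guarantee.

\medskip\noindent{\bf The examples}

\smallskip
Start with the complete bipartite graph on $\{a_0,a_1,a_2\}$ and $\{b_0,b_1,b_2\}$, with unit lengths and $T=\{a_1,a_2,b_1,b_2\}$. Consider the spanning trees
\begin{align*}
F_A&:=\{a_0b_0,\ \ a_1b_0,\ a_2b_0,\ \ a_1b_1,\ a_2b_2\},\\
F_B&:=\{a_0b_0,\ \ a_0b_1,\ a_0b_2,\ \ a_1b_2,\ a_2b_1\}.
\end{align*}
The edge $a_0b_0$ lies in both trees, and each of the other eight edges lies in exactly one. We allow two modifications.

\begin{itemize}
\item[(L)] Replace $a_0b_0$, in the graph and in both trees, by a path $a_0,b_3,a_3,b_0$ of three edges of length $1$. Add $a_3$ and $b_3$ to $T$.
\item[(S)] For $i=1,2$, subdivide $a_ib_0$ by a vertex $s_i$ and $a_0b_i$ by a vertex $t_i$. The edges $a_is_i$ and $b_it_i$ get length $0$ and are put in both trees. The edges $s_ib_0$ and $a_0t_i$ get length $1$ and replace $a_ib_0$ in $F_A$ and $a_0b_i$ in $F_B$, respectively. In $T$, replace $a_i$ by $s_i$ and $b_i$ by $t_i$.
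\end{itemize}

Applying none, one or both of these gives \emph{the four examples}. Modification (L) will make the integer and fractional optima equal, and (S) will make our fractional solution a vertex. In each example $F_A$ and $F_B$ are spanning trees, and we put
\[
\bar x:=\tfrac12(\chi_{F_A}+\chi_{F_B}),\qquad
k:=\begin{cases}3&\text{without (L),}\\4&\text{with (L).}\end{cases}
\]
All entries of $\bar x$ are $1/2$ or $1$, and $c(F_A)=c(F_B)=c^\top\bar x=2k-1$.

\begin{lemma}\label{lem:feas}
In each example, $\bar x$ lies in $P(G,T)$ and minimizes $c^\top x$ on it.
\end{lemma}

\begin{proof}
As an average of spanning trees, $\bar x$ satisfies \eqref{eq:part}. Let $Q$ be a narrow cut. We show that it is a $T$-cut. Recall that in $K_{3,3}$ the six stars have three edges each, and every other cut has at least four.

Suppose that $Q$ contains an edge of value $1$. Then $|Q|\le2$. Since $G$ is a subdivision of $K_{3,3}$, the cut $Q$ does not separate two of the six original vertices. So it consists of two edges of one subdivided edge. Two edges of the path in (L) have total value $2$. Hence $Q$ is $\delta(\{s_i\})$ or $\delta(\{t_i\})$, which is a $T$-cut.

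Otherwise $Q$ consists of at most three edges of value $1/2$. It then corresponds to a cut of $K_{3,3}$ of the same size that avoids $a_0b_0$, that is, to the star of $a_i$ or $b_i$ for some $i\in\{1,2\}$. One side of $Q$ is $\{a_i\}$ or $\{b_i\}$ without (S), and $\{a_i,s_i\}$ or $\{b_i,t_i\}$ with (S). This side contains exactly one terminal.

For optimality, let $\Ws$ be the partition into the components formed by the edges of length $0$. It has $2k$ classes, and $c^\top x=x(\delta(\Ws))\ge2k-1$ for all $x\in P(G,T)$.
\end{proof}

\begin{lemma}\label{lem:join}
In each example, $\tau(G,T_F\triangle T,c)\ge k$ for both $F=F_A$ and $F=F_B$.
\end{lemma}

\begin{proof}
For $0\le i<k$, let $W_i:=\{a_i,s_i\}$ if $s_i$ exists, and $W_i:=\{a_i\}$ otherwise. The $k$ cuts $\delta(W_i)$ are pairwise disjoint and consist of edges of length $1$.

The set $W_0$ contains no terminal, and one edge of $F_A$ leaves it. Each other $W_i$ contains one terminal, and two edges of $F_A$ leave it. Since $|W\cap T_F|\equiv|F\cap\delta(W)|\pmod2$ for all $W$ and $F$, all $k$ cuts are $T_{F_A}\triangle T$-cuts. A $T_{F_A}\triangle T$-join has an edge in each of them.

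For $F_B$ the same argument applies, with $b_i,t_i$ in place of $a_i,s_i$.
\end{proof}

\begin{lemma}\label{lem:vertex}
Assume that (S) has been applied. If $z\in\mathbb{R}^E$ satisfies with equality all inequalities \eqref{eq:cut} and \eqref{eq:part} that are tight for $\bar x$, then $z=\bar x$.
\end{lemma}

\begin{proof}
The partition into singletons is tight for $\bar x$. So is the partition obtained from it by merging the ends of an edge $e$ with $\bar x(e)=1$. Subtracting the two equations gives $z(e)=1$ for all such edges.

Write $\sigma_i:=z(s_ib_0)$ and $\theta_j:=z(a_0t_j)$. The six original vertices are not terminals, and their stars are tight. The stars of $b_0$ and $a_0$ give $\sigma_1+\sigma_2=\theta_1+\theta_2=1$. The other four give $z(a_1b_2)=z(a_2b_1)=\beta$ and $z(a_1b_1)=z(a_2b_2)=1-\beta$ for some $\beta$.

For $i,j\in\{1,2\}$, the set $\{a_i,s_i,b_j,t_j\}$ contains two terminals and its cut is tight. Therefore
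\[
\sigma_i+\theta_j+z(a_ib_{3-j})+z(a_{3-i}b_j)=2 .
\]
Adding the equations for $(1,1)$ and $(2,2)$ gives $2+4\beta=4$, so $\beta=1/2$. Now $\sigma_i+\theta_j=1$ for all $i,j$. Thus $\sigma_1=\sigma_2$ and $\theta_1=\theta_2$, and all four equal $1/2$.
\end{proof}

\noindent{\bf The rounding algorithm}

\smallskip
Now let $(G,T,c)$ and $x\in P(G,T)$ be arbitrary, and let $\Qs$ be the family of narrow cuts of $x$. Fix a linear order of $E$ by nondecreasing length, and let $m(Q)$ be the first edge of $Q$ in this order. Following Li \cite{Li}, we go through the edges $f$ from the last to the first and set
\[
u(f):=\max\bigl(\{0\}\cup\{\,2-x(Q)-u(Q\setminus\{f\}) : Q\in\Qs,\ m(Q)=f\,\}\bigr).
\]
The right-hand side involves only edges that have already been treated. Put $y:=x+u$ and $U:=\{f:u(f)>0\}$. For $f\in U$, let $Q_f$ be a cut attaining the maximum.

\begin{lemma}[cf.\ \cite{Li}]\label{lem:raise}
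We have $y(C)\ge2$ for every cut $C$. The cuts $Q_f$ $(f\in U)$ are distinct, and they satisfy $y(Q_f)=2$ and $u(f)\le2-x(Q_f)$. Moreover, $c(U)\le c^\top x$.
\end{lemma}

\begin{proof}
The choice of $u(m(Q))$ ensures $y(Q)\ge2$ for each $Q\in\Qs$, with equality for the cuts $Q_f$. It follows that $u(f)\le u(Q_f)=2-x(Q_f)$. The cuts $Q_f$ are distinct because $m(Q_f)=f$. Each $f\in U$ is the first edge of a cut, so Kruskal's algorithm, run in our order, selects it. Hence $U$ is contained in a shortest spanning tree, whose length is at most $E[c(\Fs)]\le c^\top x$.
\end{proof}

By Theorem~\ref{thm:EJ}, $y/2$ pays for any parity correction. Compared with $x/2$, it costs an extra $u(f)c(f)/2$ for each $f\in U$. The next lemma recovers twice this amount whenever the tree has only one edge in $Q_f$.

\begin{lemma}\label{lem:delete}
Let $F$ be a spanning tree and $L:=\{f\in U:|F\cap Q_f|=1\}$. In polynomial time one can find a $T$-tour $H_F$ with
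\[
c(H_F)\ \le\ c(F)+\tfrac12c^\top y-\sum_{f\in L}u(f)c(f).
\]
\end{lemma}

\begin{proof}
For $f\in L$, let $g_f$ be the edge of $F$ in $Q_f$. Then $Q_f$ is the cut between the two components of $F\setminus\{g_f\}$. In particular the edges $g_f$ are distinct. Let
\[
D:=\{g_f:f\in L\},\qquad T':=T_{F\setminus D}\triangle T .
\]
For $f\in L$, the cut $Q_f$ is a $T$-cut disjoint from $F\setminus D$, so it is a $T'$-cut.

For $e\in E$, let $D(e):=\{g_f:f\in L,\ e\in Q_f\}$. These are the edges of $D$ on the path of $F$ between the ends of $e$. Let $M(e)$ be the largest length in $D(e)$, and let $R(e)$ be $D(e)$ with one longest edge removed. If $D(e)=\emptyset$, put $M(e):=0$ and $R(e):=\emptyset$. As in \cite{SvZ,Tra}, we compute a shortest $T'$-join $J$ for the lengths
\[
\ell(e):=c(e)+2c(R(e))=c(e)+2c(D(e))-2M(e).
\]
Let $H_F$ be the sum of $F\setminus D$, $J$, and two copies of $R:=\bigcup_{e\in J}R(e)$.

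\smallskip\noindent{\bf Claim 1}: $H_F$ is a $T$-tour, and $c(H_F)\le c(F)-c(D)+\ell(J)$.

\smallskip
The parities and the length bound are immediate. For connectivity it is enough to connect the ends of each $g_f\in D\setminus R$. Choose $e\in J\cap Q_f$. Then $g_f\in D(e)\setminus R(e)$, so all other edges of $D(e)$ lie in $R$. Hence $H_F$ contains $e$ and every edge other than $g_f$ of the path of $F$ between the ends of $e$. These edges connect the ends of $g_f$.

\smallskip\noindent{\bf Claim 2}: $M^\top x\ge c(D)$ and $M^\top u\ge\sum_{f\in L}u(f)c(f)$.

\smallskip
For $h\ge0$, let $D_h:=\{g\in D:c(g)>h\}$, and let $\Ws_h$ be the partition of $V$ into the $|D_h|+1$ components of $F\setminus D_h$. Then $M(e)>h$ if and only if $e\in\delta(\Ws_h)$. By \eqref{eq:part},
\[
M^\top x=\int_0^\infty x(\delta(\Ws_h))\,dh\ \ge\ \int_0^\infty|D_h|\,dh=c(D).
\]
Each $f\in L$ is a shortest edge of $Q_f$, so $M(f)\ge c(g_f)\ge c(f)$. This gives the second inequality.

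\smallskip
By Lemma~\ref{lem:raise}, $\sum_e y(e)c(D(e))=\sum_{f\in L}y(Q_f)c(g_f)=2c(D)$. Theorem~\ref{thm:EJ} with $z=y/2$, followed by Claim~2, now yields
\[
\ell(J)\le\tfrac12\ell^\top y=\tfrac12c^\top y+2c(D)-M^\top y\le\tfrac12c^\top y+c(D)-\sum_{f\in L}u(f)c(f).
\]
Together with Claim~1 this proves the lemma.
\end{proof}

\section{Proofs}

\noindent{\bf Proof of Theorems~\ref{thm:tight} and~\ref{thm:opt}.}
By Lemma~\ref{lem:feas}, in each example there is a run with $x^*=\bar x$ and the two trees $F_A,F_B$. By Lemma~\ref{lem:join}, its output has length at least $(2k-1)+k$.

In the unmodified example $c^\top x^*=5$, and the output has length at least $8$. By Theorem~\ref{thm:sebo} it has length exactly $8$.

With (L) alone, $c^\top x^*=7$ and the output has length at least $11$. On the other hand,
\[
\{a_1b_0,\ a_1b_1,\ a_1b_2,\ a_0b_1,\ a_2b_1,\ a_0b_3,\ a_3b_0\}
\]
is a spanning tree in which $a_0,b_0$ have degree $2$, $a_1,b_1$ have degree $3$, and $a_2,b_2,a_3,b_3$ have degree $1$. It is therefore a $T$-tour, and $\opt(G,T,c)=7$. This proves the first assertion of both theorems.

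For the second assertions, apply (S) to these two instances. The fractional optima are still $5$ and $7$, and the outputs still have length at least $8$ and $11$. In the second instance $\opt$ is still $7$. Indeed, take the seven edges corresponding to those above. Then add each of the four edges of length $0$ once or twice, so that its end $s_i$ or $t_i$ gets odd degree. Its other end then has even degree, and the result is connected.

Let $w\ge0$ be the sum of the coefficient vectors of all inequalities \eqref{eq:cut} and \eqref{eq:part} that are tight for $\bar x$. By Lemma~\ref{lem:vertex}, $\bar x$ is the unique minimizer of $w^\top x$ on $P(G,T)$. Since it also minimizes $c^\top x$, it is the unique optimum for the lengths $c+\eta w$, for every rational $\eta>0$. The fractional optimum, the integer optimum and the length of the output for the trees $F_A,F_B$ are continuous in $\eta$. A small enough $\eta$ gives the claimed ratios.\hfill$\Box$

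\bigskip\noindent{\bf Proof of Theorem~\ref{thm:round}.}
Every cut has $x$-value at least $1$, so each narrow cut has less than twice the value of a minimum cut. All such cuts can be listed in polynomial time \cite{NNI}. We compute $u$ and the cuts $Q_f$, apply Lemma~\ref{lem:delete} to each tree of the decomposition, and let $H$ be the shortest of the tours $H_F$. Using \eqref{eq:lonely},
\begin{align*}
c(H)\ \le\ E[c(H_\Fs)]
&\le\ \tfrac32c^\top x+\sum_{f\in U}u(f)c(f)\Bigl(\tfrac12-\Pr(|\Fs\cap Q_f|=1)\Bigr)\\
&\le\ \tfrac32c^\top x+\sum_{f\in U}u(f)c(f)\bigl(x(Q_f)-\tfrac32\bigr).
\end{align*}
Under the assumption of (i), no term of the last sum is positive.

In general, Lemma~\ref{lem:raise} bounds a positive term by
\[
\bigl(2-x(Q_f)\bigr)\bigl(x(Q_f)-\tfrac32\bigr)c(f)\ \le\ \tfrac1{16}c(f).
\]
Since $c(U)\le c^\top x$, this gives (ii).

Finally, take the well-known circuit with $2n$ edges of length $1$ and two opposite terminals. The all-one vector lies in $P(G,T)$ and has length $2n$. A $T$-tour has odd multiplicities on one half of the circuit and even multiplicities on the other, and it omits at most one edge. So its length is at least $3n-2$, and the factor in (i) cannot be lowered.\hfill$\Box$

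\section{Connections}\label{sec:con}

We close by relating the results to earlier work and to the questions that remain.

\medskip\noindent
{\bf 5.1} The proof of Theorem~\ref{thm:sebo} splits each tree into the $T$-join it contains and the rest. Its worst case occurs when the first part carries $2/5$ of the length and the narrow cuts have value $3/2$. In \cite{Seb} these numbers come out of an optimization of parameters. The unmodified example realizes both. The $T$-joins of $F_A$ and $F_B$ are the two perfect matchings of the circuit $a_1b_1a_2b_2$, and the narrow cuts are the stars of the four terminals.

The examples can be made arbitrarily large. Given two instances, identify one vertex of each and take the symmetric difference of the terminal sets. Spanning trees, joins and tours of the new graph are exactly the unions of those of the two parts. The union of two fractional solutions is feasible, since a cut meeting both parts has value at least $1+1$. Gluing $r$ copies of the unmodified example at terminals, one after another, thus gives the ratio $8/5$ with unit lengths and $|T|=2r+2$. So Theorem~\ref{thm:sebo} is tight for every even $|T|\ge4$.

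The choice of the trees does matter. In $K_{3,3}$, the vector $\bar x$ is also the average of the paths $b_2a_1b_0a_0b_1a_2$ and $b_1a_2b_0a_0b_2a_1$ after its values on the circuit $a_1b_1a_2b_2$ are moved onto the matching $\{a_1b_2,a_2b_1\}$; more to the point, the first of these paths alone occurs in a decomposition of $\bar x$ with further trees, and adding $a_1b_1$ to it gives a $T$-tour of length $6$. Our bounds say nothing about variants that select the decomposition, as those of \cite{Vyg,GV} do, or that shorten the output afterwards.

\medskip\noindent
{\bf 5.2} The vector $u$ and the cuts $Q_f$ are due to Li \cite{Li}. He deletes all tree edges in the narrow cuts of $y$-value $2$, and reconnects the forest using the fact that for $|T|=2$ the narrow cuts form a chain. The lengths $\ell$, Claim~1 and the inequality $M^\top x\ge c(D)$ are due to Seb\H{o} and van Zuylen \cite{SvZ}, and to Traub \cite{Tra} for general $T$. The threshold $3/2$ for narrow cuts also appears in the analysis of \cite{SvZ} for paths.

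Traub points out that, for general $T$, it is hard to bound the reconnection cost of edges added to $x/2$. Lemma~\ref{lem:delete} avoids this difficulty by deleting edges only at the cuts $Q_f$. These have $y$-value exactly $2$, so the added edges can only help with reconnection.

\medskip\noindent
{\bf 5.3} Against the integer optimum, the ratio of Best of Many Christofides for $T$-tours now lies between $11/7$ and $8/5$. What is its exact value? Is the algorithm a $3/2$-approximation when $|T|=2$ and all lengths are $1$? Above all, does Theorem~\ref{thm:round}(i) remain true when some cuts have value strictly between $3/2$ and $2$?

\begin{thebibliography}{99}\small

\bibitem{AKS} H.-C. An, R. Kleinberg, D. B. Shmoys, Improving Christofides' algorithm for the $s$-$t$ path TSP, \emph{J. ACM} 62 (2015); arXiv:1110.4604.

\bibitem{CFG} J. Cheriyan, Z. Friggstad, Z. Gao, Approximating minimum-cost connected $T$-joins, \emph{Algorithmica} 72 (2015).

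\bibitem{Chr} N. Christofides, Worst-case analysis of a new heuristic for the travelling salesman problem, Technical report, Carnegie Mellon University, 1976.

\bibitem{EJ} J. Edmonds, E. L. Johnson, Matching, Euler tours and the Chinese postman, \emph{Math. Programming} 5 (1973).

\bibitem{GV} C. Gottschalk, J. Vygen, Better $s$-$t$-tours by Gao trees, \emph{Math. Programming} 172 (2018); arXiv:1511.05514.

\bibitem{Hoo} J. A. Hoogeveen, Analysis of Christofides' heuristic: some paths are more difficult than cycles, \emph{Oper. Res. Lett.} 10 (1991).

\bibitem{KKO} A. R. Karlin, N. Klein, S. Oveis Gharan, A (slightly) improved approximation algorithm for metric TSP, \emph{STOC} 2021.

\bibitem{Li} H. Li, The integrality gap for Path TSP is $3/2$, arXiv:2612.22861, 2026.

\bibitem{NNI} H. Nagamochi, K. Nishimura, T. Ibaraki, Computing all small cuts in an undirected network, \emph{SIAM J. Discrete Math.} 10 (1997).

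\bibitem{Seb} A. Seb\H{o}, Eight-fifth approximation for TSP paths, arXiv:1209.3523, 2012; \emph{IPCO} 2013.

\bibitem{SV} A. Seb\H{o}, J. Vygen, Shorter tours by nicer ears, \emph{Combinatorica} 34 (2014).

\bibitem{SvZ} A. Seb\H{o}, A. van Zuylen, The salesman's improved paths: $3/2+1/34$ integrality gap and approximation ratio, \emph{FOCS} 2016; arXiv:1604.02486.

\bibitem{Tra} V. Traub, Improving on Best-of-Many-Christofides for $T$-tours, \emph{Oper. Res. Lett.} 48 (2020); arXiv:2009.09743.

\bibitem{TVZ} V. Traub, J. Vygen, R. Zenklusen, Reducing Path TSP to TSP, \emph{STOC} 2020; arXiv:1907.10376.

\bibitem{Vyg} J. Vygen, Reassembling trees for the traveling salesman, \emph{SIAM J. Discrete Math.} 30 (2016); arXiv:1502.03715.

\bibitem{Zen} R. Zenklusen, A 1.5-approximation for path TSP, \emph{SODA} 2019.

\end{thebibliography}

\end{document}
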